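# Obliquely reflected BSDEs in polyhedra: a necessary and sufficient condition for well-posedness, and the uniqueness problem for optimal switching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all convex polyhedra, with a constant direction of reflection on each face, in which the reflected BSDE is well posed for every Lipschitz driver. This holds exactly when the deterministic backward Skorokhod map is Lipschitz in total variation, and we give an equivalent condition in linear algebra. In particular, we settle the uniqueness problem for optimal switching systems whose driver depends on the whole matrix $Z$. With two modes and constant costs the system is well posed. With three or more modes uniqueness fails, even for bounded Lipschitz Markovian data and classical solutions.

## 1. Introduction

### The problem

Fix $T>0$ and a Brownian motion $W$ of any dimension, with its augmented filtration. Write $E_t$ for conditional expectation. The spaces $\mathcal S^2$ (continuous adapted processes) and $\mathcal H^2$ (progressive processes) carry their usual norms.

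Let $D=\{y\in\mathbb R^d:\ell_i(y)\ge0,\ 1\le i\le m\}$, where $\ell_i$ is affine with gradient $n_i$. Face $i$ carries a unit inward direction $r_i$, and $\ell_i$ is scaled so that $n_i\cdot r_i=1$. For $y\in D$ put
$$I(y)=\{i:\ell_i(y)=0\},\qquad \mathcal C(y)=\Big\{\sum_{i\in I(y)}k_ir_i:\ k_i\ge0\Big\}.$$
We assume that $D$ has an interior point $a$. We also assume that no constraint is redundant, so that for each $i$ there is $x_i\in D$ with $I(x_i)=\{i\}$.

*Data* consist of a $D$-valued $\xi\in L^2(\mathcal F_T)$ and a progressive driver $f(t,y,z)$, uniformly Lipschitz in $(y,z)$, with $f(\cdot,0,0)\in\mathcal H^2$. A *solution* consists of a $D$-valued $Y\in\mathcal S^2$, a process $Z\in\mathcal H^2$, and nondecreasing $K^i\in\mathcal S^2$ starting at $0$, such that
$$Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds+A_T-A_t-\int_t^TZ_s\,dW_s,\qquad A=\sum_ir_iK^i,\qquad \int_0^T\ell_i(Y)\,dK^i=0. \tag{1}$$
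Uniqueness refers to $(Y,Z,A)$.

The main example is the switching system with $d$ modes:
$$\begin{gathered}Y^i_t=\xi^i+\int_t^Tf_i(s,Y_s,Z_s)\,ds+A^i_T-A^i_t-\int_t^TZ^i_s\,dW_s,\\ Y^i\ge\max_{j\ne i}(Y^j-c_{ij}),\qquad \int_0^T\Big(Y^i-\max_{j\ne i}(Y^j-c_{ij})\Big)dA^i=0,\end{gathered}\tag{2}$$
with each $A^i$ nondecreasing. The costs are constants satisfying the usual conditions
$$c_{ii}=0,\qquad c_{ij}+c_{jl}>c_{il}\quad(i\ne j,\ j\ne l).\tag{3}$$

### Previous results

- Gegout-Petit and Pardoux [10] proved well-posedness for normal reflection in convex domains. Directions obtained from the normal by a symmetric positive definite matrix are studied in [9].
- Ramasubramanian [18] treated oblique reflection in an orthant, under a spectral radius condition, for drivers independent of $z$.
- Hu and Tang [13], Hamadène and Zhang [11], and Chassagneux, Elie and Kharroubi [3] proved well-posedness of (2) when $f_i$ depends on $z$ only through its $i$-th row.
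- De Angelis, Ferrari and Hamadène [5] allowed dependence on the whole of $z$ in (2). They proved existence in a Markovian setting and explicitly left uniqueness open.
- Chassagneux and Richou [4] proved Markovian existence for general oblique reflection. Their existence and uniqueness theorem requires a smooth domain, a smooth reflection field and BMO-type conditions on the data.

Non-uniqueness has been observed for other reflection mechanisms [4, 6]. To my knowledge, uniqueness for (2) with a general Lipschitz driver has remained open, and no necessary and sufficient condition was known for (1).

### New results

Let $Q_iv=v-(n_i\cdot v)r_i$ be the projection onto $n_i^\perp$ along $r_i$. For $J\subset\{1,\dots,m\}$ put $E_J=\bigcap_{j\in J}n_j^\perp$ and $R_J=\operatorname{span}\{r_j:j\in J\}$. We use two conditions.

**(FL)** For every $v_0$, the lengths $\sum_k|v_k-v_{k-1}|$ of all finite orbits $v_k=Q_{i_k}v_{k-1}$ are bounded.

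**(Tr)** $R_{I(y)}\cap E_{I(y)}=\{0\}$ for every $y\in D$.

**Theorem 1.** *The following are equivalent.*

1. *Equation (1) has a unique solution for all data.*
2. *Equation (1) has at most one solution for all data.*
3. *There is a constant $C$ such that any two solutions of the deterministic backward Skorokhod problem*
$$y_t=y_T+\int_t^T(F_s+\psi_s)\,ds\in D,\qquad \psi_t\in\mathcal C(y_t)\ \text{a.e.},\qquad F,\psi\in L^1,$$
*satisfy $\int_0^T|\psi-\psi'|\le C\big(|y_T-y_T'|+\int_0^T|F-F'|\big)$.*
4. *Conditions (FL) and (Tr) hold.*

*When they hold, solutions for data $(\xi,f)$ and $(\xi',f')$ satisfy*
$$\|Y-Y'\|_{\mathcal S^2}+\|Z-Z'\|_{\mathcal H^2}+\|\mathrm{TV}(A-A')\|_{L^2}\le C\big(\|\xi-\xi'\|_{L^2}+\|(f-f')(\cdot,Y',Z')\|_{\mathcal H^2}\big).\tag{4}$$
*Here $\mathrm{TV}$ is total variation on $[0,T]$, and $C$ depends only on the geometry, $T$ and the Lipschitz constant of $f$.*

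*When they fail, for every $\lambda>0$ there are a constant $\xi$ and a $\lambda$-Lipschitz driver, independent of $y$ and affine in $z$, that admit two solutions with different $Y_0$.*

**Theorem 2.** *Assume (3).*

*(a) If $d=2$, then (2) has a unique solution for all data.*

*(b) If $d\ge3$, there are a constant $\xi\in D$ and a bounded function $f(t,x,z)$, Lipschitz in all its variables, such that*
$$\min\Big\{u_i-\max_{j\ne i}(u_j-c_{ij}),\ -\partial_tu_i-\tfrac12\partial_{xx}u_i-f_i(t,x,\partial_xu)\Big\}=0,\qquad u(T,\cdot)=\xi,\tag{5}$$
*has two bounded classical solutions on $[0,T]\times\mathbb R$. They give two different solutions of (2) with scalar $W$ and driver $f(t,W_t,z)$.*

With $c_{ij}=1$ for $i\ne j$, the data in (b) satisfy the assumptions of [5]. So the uniqueness question of [5] has a negative answer.

**Corollary 3.** *Let $D=\mathbb R_+^d$, and let the directions be the columns of $\mathrm{Id}-\Theta$, where $\Theta_{ii}=0$. If the matrix $(|\Theta_{ij}|)$ has spectral radius less than $1$, then (1) is well posed for all data. For $d=2$ this condition, namely $|\Theta_{12}\Theta_{21}|<1$, is also necessary.*

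We do not decide existence alone when the criterion fails. In particular, non-Markovian existence for (2) with $d\ge3$ is not addressed.

### Method and credit

Statement 3 of Theorem 1 was suggested by Li's treatment of double mean reflection [15], which builds on [2, 8]. There the compensator is the output of a deterministic backward Skorokhod problem, and a Lipschitz estimate for that problem gives a contraction on short intervals.

In (1) the compensator is random, so the deterministic estimate must survive conditional expectation. We show that the total variation estimate does, because it can be encoded in a convex function. We then show that this estimate is also necessary.

Condition (FL) and the norm in Section 2 come from the theory of $\ell$-paracontractivity [14, 19]; see also [7]. Krejčí and Vladimirov [14] proved that this property, together with a transversality condition, makes the deterministic Skorokhod map Lipschitz. The scalar ancestor of Lemma 5 is the $L^1$ estimate of Brezis and Strauss [1].

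Constants $C$ and $c>0$ may change from line to line.

## 2. A norm adapted to the reflection

In Sections 2 and 3 we assume (FL) and (Tr).

**Lemma 4.** *There are a norm $g$ on $\mathbb R^d$ and constants $\gamma,C>0$ with the following properties.*

*(a) For $y,y'\in D$, $\psi\in\mathcal C(y)$ and $\psi'\in\mathcal C(y')$,*
$$g(y-y')+\gamma|\psi-\psi'|\le g\big(y-y'-(\psi-\psi')\big).\tag{6}$$

*(b) If $J=I(y)\neq\emptyset$ and $\psi=\sum_{j\in J}k_jr_j$ with $k_j\ge0$, then $\sum_jk_j\le C\max_{j\in J}(n_j\cdot\psi)^+$.*

*(c) There is a Lipschitz map $\pi:\mathbb R^d\to D$, equal to the identity on $D$, with $\pi(y)-y\in\mathcal C(\pi(y))$.*

**Proof.** Let $N(v)$ be the supremum of the lengths in (FL) with $v_0=v$. It is a finite seminorm, and $N(v)\ge|v-Q_iv|+N(Q_iv)$. Hence $g=|\cdot|+2N$ satisfies
$$g(Q_iv)+|v-Q_iv|\le g(v).\tag{7}$$
Write $p\in\partial g(v)$ if $p\cdot v=g(v)$ and $p\cdot x\le g(x)$ for all $x$. Taking $x=Q_iv$ and using (7) gives
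$$\operatorname{sgn}(n_i\cdot v)\;p\cdot r_i\ge1\qquad\text{if }p\in\partial g(v)\text{ and }n_i\cdot v\ne0.\tag{8}$$

(a) Let $J=I(y)\cap I(y')=I(\frac{y+y'}2)$. Apply the $Q_j$, $j\in J$, cyclically to a vector $x$. The orbit has finite length, so it converges to a point $\Pi x\in E_J$, and $x-\Pi x\in R_J$. By (Tr), $\Pi$ is the linear projection onto $E_J$ along $R_J$. (If $J=\emptyset$, take $\Pi=\mathrm{Id}$.) Summing (7) gives
$$g(\Pi x)+|x-\Pi x|\le g(x).\tag{9}$$

Put $v=y-y'\in E_J$ and $w=\psi'-\psi=\sum(k_i'-k_i)r_i$, where $k,k'\ge0$ are supported on $I(y)$ and $I(y')$. Take $p\in\partial g(v)$. By (9), $q=\Pi^{\top}p$ also belongs to $\partial g(v)$, and $q\cdot r_j=0$ for $j\in J$.

We have $n_i\cdot v<0$ on $I(y)\setminus J$ and $n_i\cdot v>0$ on $I(y')\setminus J$. So (8) gives
$$q\cdot w\ge\sum_{i\notin J}(k_i+k_i')\ge\gamma|\Pi w|,\qquad \gamma:=1/\max_ig(r_i)\le1.$$
The second inequality uses $\Pi r_j=0$ for $j\in J$ and $|\Pi r_i|\le g(r_i)$. By (9),
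$$g(v+w)\ge q\cdot(v+w)+|w-\Pi w|\ge g(v)+\gamma|w|.$$

(b) For each of the finitely many sets $J$, fix $u$ with $n_j\cdot u\ge1$ on $J$. A multiple of $a-y$ will do. Let $\theta>\max_J(n_j\cdot\psi)^+$ and $p\in\partial g(\psi-\theta u)$. By (8),
$$0\le p\cdot(\psi-\theta u)\le-\sum_jk_j+\theta g(u).$$

(c) For $\beta\ge0$ consider the equation $x=y+\sum_ik_ir_i$ with $k_i=\beta\,\ell_i(x)^-$. If $k_i>0$, then $n_i\cdot(x-a)<0$. Testing with $p\in\partial g(x-a)$ and using (8), every solution satisfies
$$g(x-a)+\sum_ik_i\le g(y-a).$$
This bound is uniform in $\beta$. Schaefer's fixed point theorem, applied to the unknown $x-y$, therefore gives a solution for every $\beta$.

A limit point as $\beta\to\infty$ gives $x\in D$ with $x-y\in\mathcal C(x)$. By (6), any two such pairs satisfy $g(x-x')\le g(y-y')$. So $\pi(y)=x$ is well defined and has the stated properties. ∎

## 3. Sufficiency

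We first take a driver $F\in\mathcal H^2$ that does not depend on $(y,z)$. The symbol $\delta$ denotes a difference between two solutions or their data.

**Lemma 5.** *Every solution has $dA=\psi\,dt$ with $\psi\in\mathcal C(Y)$ and $|\psi|\le C|F|$. Any two solutions satisfy*
$$\|\delta Y\|_{\mathcal S^2}+\|\delta Z\|_{\mathcal H^2}+\Big\|\int_0^T|\delta\psi|\Big\|_{L^2}\le C\,\Big\||\delta\xi|+\int_0^T|\delta F|\Big\|_{L^2}.\tag{10}$$
*The constant depends only on the geometry, and the same estimate holds on any subinterval.*

**Proof.** By Tanaka's formula, $\int1_{\{X=0\}}dX$ is nondecreasing for every nonnegative continuous semimartingale $X$. In particular, its martingale part vanishes. For $X=\ell_j(Y)$ this gives
$$1_{\{\ell_j(Y)=0\}}\;n_j\cdot(F\,dt+dA)\le0.$$
Take densities with respect to $dt+\sum dK^i$ and apply Lemma 4(b). We obtain $\sum dK^i\le C|F|\,dt$, which proves the first assertion.

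Put $V=\delta Y$. For a.e. $s\le T-h$,
$$V_s-h\,\delta\psi_s=E_s\Big[V_{s+h}+\int_s^{s+h}(\delta F_u+\delta\psi_u-\delta\psi_s)\,du\Big].$$
By (6) and Jensen's inequality,
$$g(V_s)+\gamma h|\delta\psi_s|\le E_s\Big[g(V_{s+h})+\int_s^{s+h}\big(g(\delta F_u)+g(\delta\psi_u-\delta\psi_s)\big)du\Big].$$
Multiply by $1_B$ with $B\in\mathcal F_t$, take expectations, integrate over $s\in[t,T-h]$, and divide by $h$. As $h\to0$, the last term vanishes by continuity of translations in $L^1$. Therefore
$$g(V_t)+\gamma E_t\int_t^T|\delta\psi|\le E_t\Big[g(\delta\xi)+\int_t^Tg(\delta F)\Big].\tag{11}$$

Let $\Lambda=\int_0^T|\delta\psi|\in L^2$ and $\Gamma=|\delta\xi|+\int_0^T|\delta F|$. As in the Garsia–Neveu lemma, (11) gives
$$E\Lambda^2=2E\int_0^T|\delta\psi_t|\,E_t\Big[\int_t^T|\delta\psi|\Big]dt\le C\,E[\Lambda\Gamma].$$
Hence $\|\Lambda\|_{L^2}\le C\|\Gamma\|_{L^2}$. Doob's inequality and Itô's isometry give the rest of (10). ∎

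For deterministic paths, the proof of (11) needs only $F,\psi\in L^1$. This proves 4 ⇒ 3 in Theorem 1.

**Lemma 6.** *For every $F\in\mathcal H^2$ and every $D$-valued $\xi\in L^2$, a solution exists.*

**Proof.** *Step 1: penalization.* By [17], the Lipschitz BSDE
$$Y_t^\varepsilon=\xi+\int_t^T(F+\psi^\varepsilon)\,ds-\int_t^TZ^\varepsilon dW,\qquad \psi^\varepsilon=\frac{X^\varepsilon-Y^\varepsilon}{\varepsilon},\qquad X^\varepsilon=\pi(Y^\varepsilon),$$
has a unique solution. Variation of constants gives
$$Y_t^\varepsilon=E_t\Big[e^{-(T-t)/\varepsilon}\xi+\frac1\varepsilon\int_t^Te^{-(s-t)/\varepsilon}X_s^\varepsilon\,ds\Big]+E_t\int_t^Te^{-(s-t)/\varepsilon}F_s\,ds.$$
The first term lies in $D$ by convexity. Also $|\pi(y)-y|\le C\operatorname{dist}(y,D)$. Young's convolution inequality therefore gives $\|\psi^\varepsilon\|_{\mathcal H^2}\le C\|F\|_{\mathcal H^2}$. It follows that $Z^\varepsilon$ is bounded in $\mathcal H^2$.

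Write $\psi^\varepsilon=\sum k^{\varepsilon,i}r_i$, where $k^\varepsilon\ge0$ is supported on $I(X^\varepsilon)$ and has least Euclidean norm. This choice is measurable, and $k^\varepsilon$ is bounded in $\mathcal H^2$ by Lemma 4(b).

After time $T$, set $Y^\varepsilon=X^\varepsilon=\xi$ and $k^\varepsilon=0$. Uniformly in $\varepsilon$,
$$\int_0^TE|X^\varepsilon_{s+u}-X^\varepsilon_s|^2ds\le Cu\qquad(0\le u\le1).\tag{12}$$

*Step 2: a fact about polyhedra.* For all small $\eta$ and all $x\in D$, there is $\hat x\in D$ with
$$|\hat x-x|\le C\eta,\qquad I(\hat x)\supset J:=\{i:\ell_i(x)\le\eta\}.\tag{13}$$
If the faces in $J$ meet in $D$, this is Hoffman's bound [12]: the distance to a nonempty polyhedron is at most a constant times the largest violation of its inequalities. If they do not meet, the linear program $\min_D\sum_{j\in J}\ell_j$ has a positive value, so this $J$ does not occur for small $\eta$.

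*Step 3: the Cauchy property.* Let $\mu=ds\otimes P$ on $[0,T]\times\Omega$. Unprimed and primed processes correspond to $\varepsilon$ and $\varepsilon'$. Put $\varphi(s)=Eg(Y_s-Y_s')$ and fix a small $h$.

Apply (13) to $X_s$ with $\eta=h^2$. Then $|\hat x-Y_s|\le Ch^2+\varepsilon|\psi_s|$, and
$$\sum_{i:\ \ell_i(X_s)\le h^2}r_i\,E_s\int_s^{s+h}k^i_u\,du\in\mathcal C(\hat x).$$
Do the same for $X_s'$, and apply (6) pointwise to these two vectors. Since
$$Y_s-Y_s'-E_s\int_s^{s+h}(\psi-\psi')\,du=E_s[Y_{s+h}-Y_{s+h}'],$$
we obtain
$$\varphi(s)\le\varphi(s+h)+C\big(h^2+\varepsilon E|\psi_s|+\varepsilon'E|\psi_s'|+H(s)+H'(s)\big).$$
Here $H(s)=\sum_iE\big[1_{\{\ell_i(X_s)>h^2\}}\int_0^hk^i_{s+u}\,du\big]$, and $H'$ is its primed counterpart.

The function $\varphi$ vanishes after $T$. Iterating at most $1+T/h$ times and integrating gives
$$\int_0^T\varphi\le C\Big(h+\frac{\varepsilon+\varepsilon'}h+\frac1h\int_0^T(H+H')\Big).$$

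If $k^i_{s+u}>0$, then $\ell_i(X_{s+u})=0$. By (12), for $u\le h$,
$$\mu\{(s,\omega):\ell_i(X_s)>h^{1/4},\ \ell_i(X_{s+u})=0\}\le Ch^{1/2}.$$
The Cauchy–Schwarz inequality now yields
$$\int_0^T\varphi\le C\Big(h^{1/4}+\frac{\varepsilon+\varepsilon'}h+\beta(h)^{1/2}\Big),$$
where
$$\beta(h)=\sum_i\Big(\mu\{h^2<\ell_i(X)\le h^{1/4}\}+\mu\{h^2<\ell_i(X')\le h^{1/4}\}\Big).$$

For $h_j=2^{-8^j}$, the intervals $(h_j^2,h_j^{1/4}]$ are disjoint. So for any $\varepsilon,\varepsilon'$, some $j\in(N,2N]$ has $\beta(h_j)\le2mT/N$. Thus, for large $N$,
$$\int_0^T\varphi\le C\big(h_N^{1/4}+(\varepsilon+\varepsilon')/h_{2N}+N^{-1/2}\big).$$
Let $\varepsilon,\varepsilon'\to0$ and then $N\to\infty$. This shows that $Y^\varepsilon$ is Cauchy in $L^1(\mu)$.

*Step 4: the limit.* Along a sequence, $k^\varepsilon\rightharpoonup k\ge0$ weakly in $\mathcal H^2$. Define
$$Y_t=E_t\Big[\xi+\int_t^T\Big(F+\sum_ik^ir_i\Big)ds\Big],$$
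and obtain $Z$ by martingale representation. Then $Y^\varepsilon\rightharpoonup Y$, so $Y$ is the $L^1(\mu)$ limit of both $Y^\varepsilon$ and $X^\varepsilon$. Since $Y$ is continuous, it stays in $D$.

Finally, $E\int(1\wedge\ell_i(X^\varepsilon))\,k^{\varepsilon,i}ds=0$. The first factor converges strongly in $\mathcal H^2$ and the second weakly. Hence $\ell_i(Y)k^i=0$ a.e., and $K^i=\int_0^\cdot k^i\,ds$ completes the solution. ∎

**Proof of 4 ⇒ 1 and of (4).** On $[T-h,T]$, map $(U,V)\in\mathcal S^2\times\mathcal H^2$ to the solution $(Y,Z)$ with $F=f(\cdot,U,V)$. Lemmas 5 and 6 show that this map is well defined. Its Lipschitz constant is at most $C\operatorname{Lip}(f)(h+\sqrt h)$.

It is therefore a contraction for a small $h$ that does not depend on $\xi$. Pasting finitely many intervals gives existence and uniqueness. For (4), apply (10) on each interval with
$$|\delta F|\le\operatorname{Lip}(f)(|\delta Y|+|\delta Z|)+|(f-f')(\cdot,Y',Z')|,$$
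absorb the first term on the left, and iterate backwards. ∎

## 4. Necessity

The implication 1 ⇒ 2 is trivial. It remains to show that if statement 4 fails, then statement 3 fails and the asserted non-uniqueness occurs.

### 4.1. Failure of (Tr)

Let $J=I(y)$ and $0\ne e=\sum_{j\in J}\alpha_jr_j\in E_J$. Scale $e$ so that $|\alpha_j|\le1$ and $y+Te\in D$. Take $\xi=y$ and $f=-\sum_{j\in J}r_j$.

One solution is $Y_t=y$ with $K_t^j=t$ for $j\in J$. Another is $Y_t=y+(T-t)e$ with $K^j_t=(1+\alpha_j)t$. So statements 2 and 3 both fail.

From now on we assume that (FL) fails. We fix $\lambda>0$ and use only one coordinate of $W$.

### 4.2. Two elementary moves

**Lemma 7 (excursion).** *There are $\rho,C>0$ with the following property. For any $i$, $|u|\le\rho$ and $\Delta>0$, there are piecewise linear $y,y':[0,\Delta]\to D$ and a common input $F$ such that*
$$\dot y=-F-\psi,\qquad \dot y'=-F-\psi',\qquad \psi\in\mathcal C(y),\quad\psi'\in\mathcal C(y').$$
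*The pair $(y,y')$ goes from $(a+Q_iu,a)$ to $(a+u,a)$. Moreover,*
$$\int_0^\Delta|\psi-\psi'|=|u-Q_iu|,\qquad |F|+|\psi|+|\psi'|\le C/\Delta.$$

**Proof.** Put $q=Q_iu$ and $\alpha=n_i\cdot u$. Interpolate linearly, in three legs of duration $\Delta/3$, through
$$(a+q,\,a),\quad(x_i+q,\,x_i),\quad(x_i+q+\alpha^+r_i,\ x_i+\alpha^-r_i),\quad(a+u,\,a).$$
For small $\rho$, all these points lie in $D$. On the first and third legs the two velocities agree, so we take $\psi=\psi'=0$. On the second leg take
$$F=-3|\alpha|r_i/\Delta,\qquad\psi=3\alpha^-r_i/\Delta,\qquad\psi'=3\alpha^+r_i/\Delta.$$
The path that is being pushed rests on face $i$. ∎

We decrease $\rho$ so that the closed ball $B(a,\rho)$ lies in $D$.

Take any finite orbit $v_0,\dots,v_N$ as in (FL), and scale it into $B(0,\rho)$. Concatenate $N$ excursions on $[0,T]$, so that $y-y'$ runs from $v_N$ to $v_0$. Statement 3 would bound the length of the orbit by $C|v_0|$, which is (FL). Hence statement 3 fails.

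**Lemma 8 (coin toss).** *There is $c_0=c_0(\lambda,T)>0$ with the following property. Let $\Delta\le T$, and let $x,b,e\in\mathbb R^d$ satisfy $|e|\le c_0\sqrt\Delta\,|b|$. Then there is a process $dV=-G\,dt+Z\,dW$ on $[0,\Delta]$ with*
$$V_0=x+e,\qquad V_\Delta\in\{x-b,x+b\},\qquad |G|\le\lambda|Z|,$$
$$|V-x|\le|b|+|e|,\qquad E\int_0^\Delta|Z|^2\le C|b|^2.$$

**Proof.** Let $M(t,w)=E\operatorname{sgn}(w+W_{\Delta-t})$. Fix a smooth $\chi:\mathbb R^2\to[0,1]$ supported in $[-\frac12,\frac12]\times[-1,1]$, with $\chi(0,0)=1$. Set
$$V_t=x+bM(t,W_t)+e\,\chi(t/\Delta,W_t/\sqrt\Delta).$$
The process $M(t,W_t)$ is a martingale bounded by $1$. So $G=0$ off the support of $\chi$.

On that support $\partial_wM\ge c/\sqrt\Delta$, and therefore
$$|Z|\ge\frac{c|b|-C|e|}{\sqrt\Delta},\qquad |G|\le\frac{C|e|}{\Delta}\le\frac{Cc_0|b|}{\sqrt\Delta}.$$
For small $c_0$ this gives $|G|\le\lambda|Z|$. The other assertions follow directly from the formula. ∎

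### 4.3. An infinite backward orbit

Put $P_i=\frac12(\mathrm{Id}+Q_i)$. From now on, *orbits* are orbits of the $P_i$. For a word $w=(i_1,\dots,i_N)$ write $P_w=P_{i_N}\cdots P_{i_1}$. Let $|v|_J=\max_{j\in J}|n_j\cdot v|$.

Call $J$ *tame* if there is $C$ such that every orbit from any $v$, with letters in $J$, has length at most $C|v|$. Adding a vector of $E_J$ to $v$ only translates the orbit. So for tame $J$ the length is in fact at most $C|v|_J$.

Since $P_i^k\to Q_i$, tameness of $\{1,\dots,m\}$ would imply (FL). We may therefore fix a minimal non-tame set $S$.

A *$J$-round* is a word whose set of letters is exactly $J$ and whose last letter occurs only once. Every word with letters in $J$ is a concatenation of $J$-rounds, followed by a word that omits some letter of $J$.

**Lemma 9.**

*(a) Suppose all proper subsets of $J$ are tame. Then the orbit of $v$ under any $J$-round has length at most $C|v|_J$, and one of its steps has length at least $c|v|_J$.*

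*(b) Suppose $J$ is tame. For every word $w$ in $J$ and every $N\ge1$, there is a word $\tilde w$ with the same set of letters, at most $CN^{|J|}$ letters in all, and $\|P_w-P_{\tilde w}\|\le2^{-N}$.*

**Proof.** (a) Before its last step, the round uses a tame set of letters. So this part has length at most $C|v|_J$, and then so does the last step.

Let $\sigma$ be the length of the largest step. List the letters $j_1,j_2,\dots$ in order of first appearance. Before $j_k$ first appears, the orbit has moved by at most $C\max_{l<k}|n_{j_l}\cdot v|$. Hence
$$|n_{j_k}\cdot v|\le2\sigma+C\max_{l<k}|n_{j_l}\cdot v|.$$
Induction on $k$ gives $|v|_J\le C\sigma$.

(b) We use induction on $|J|$. The empty set is trivial. By tameness, $\|P_w\|\le M$ for all words in $J$, for some $M$.

Let $L_k$ be the length of the orbit of $v$ that remains after $k$ rounds. If another round follows, tameness and (a) give $L_k\le C(L_k-L_{k+1})$. Thus $L_k\le C\theta^k|v|$ with $\theta<1$.

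Take $k=\lceil CN\rceil$ and delete everything after the $k$-th round, if there is one. This preserves the set of letters and changes $P_w$ by at most $2^{-N-1}$.

What remains consists of at most $k$ single letters and at most $k+1$ words in proper subsets of $J$. Replace each of the latter by induction, with accuracy $2^{-N'}$, where $(k+1)M^22^{-N'}\le2^{-N-1}$ and $N'\le CN$. Each replacement changes the full product by at most $M^22^{-N'}$. The final word has at most $CN\cdot N^{|J|-1}$ letters. ∎

**Lemma 10.** *There are $S$-rounds $w_n$ with $N_n\le Cn^m$ letters, and a bounded sequence $v_n\in E_S^\perp$, such that*
$$v_1\ne0,\qquad P_{w_n}v_{n+1}-v_n\in E_S\quad(n\ge1).$$

**Proof.** Work in $\mathbb R^d/E_S\cong E_S^\perp$ with the norm $|\cdot|_S$. Let $\mathcal B$ be the closure of the set of maps induced by $S$-rounds. By Lemma 9(a), it is compact. Let $M\ge1$ bound the norms of its elements.

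We first claim that there are $B_n\in\mathcal B$ and vectors $\bar v_n$ with
$$\bar v_n=B_n\bar v_{n+1},\qquad|\bar v_n|_S\le1,\qquad|\bar v_1|_S\ge\tfrac12 .$$
Suppose not. By a diagonal argument, there is $N$ for which no finite chain $\bar v_1,\dots,\bar v_{N+1}$ has these properties. By homogeneity, every sequence with $u_{k+1}\in\mathcal Bu_k$ then satisfies
$$|u_{k+N}|_S\le\tfrac12\max_{k\le l<k+N}|u_l|_S.$$
The maxima over consecutive blocks of $N$ terms therefore decrease by a factor of at least $2$. So $\sum_k|u_k|_S\le C|u_0|_S$. By Lemma 9(a) and the tameness of proper subsets, $S$ is tame. This contradiction proves the claim.

Approximate $B_n$ by the map of an actual round. Then shorten the part before the last letter using Lemma 9(b). This gives an $S$-round $w_n$ with at most $Cn^m$ letters, whose induced map $\tilde B_n$ satisfies $\|\tilde B_n-B_n\|\le\frac14(2M)^{-n}$. Define
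$$v_n=\bar v_n+\sum_{k\ge n}\tilde B_n\cdots\tilde B_{k-1}(\tilde B_k-B_k)\bar v_{k+1}.$$
Then $|v_n-\bar v_n|_S\le\frac14$ and $v_n=\tilde B_nv_{n+1}$. ∎

### 4.4. Making the orbit decay

For a small $\kappa\in(0,1)$, to be chosen below, put
$$\eta_n=\kappa n^{-3/4},\qquad p_1=1,\qquad p_{n+1}=\frac{p_n}{1+\eta_n},\qquad q_n=\sum_{k\ge n}p_k.$$
Since $p_n\le Ce^{-c\kappa n^{1/4}}$, the sequence $q_n$ decays faster than any power of $n$. Define
$$\zeta_n=\sum_{k\ge n}p_k(P_{w_k}v_{k+1}-v_k)\in E_S,\qquad u_n=p_nv_n+\zeta_n.$$
Note that $u_1\ne0$.

Fix $n$ and write $w_n=(i_1,\dots,i_{N_n})$. Let $s_0=v_{n+1},s_1,\dots,s_{N_n}$ be the corresponding orbit, and let $j_*$ index its largest step. Set
$$o_j=\begin{cases}p_{n+1}s_j+\zeta_{n+1},&j<j_*,\\ p_ns_j+\zeta_{n+1},&j\ge j_*.\end{cases}$$
Then
$$o_0=u_{n+1},\qquad o_{N_n}=u_n,\qquad |o_j|\le Cq_n,\qquad o_j=P_{i_j}o_{j-1}+e_j.\tag{14}$$
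Here $e_j=0$ for $j\ne j_*$, and $e_{j_*}=\eta_np_{n+1}s_{j_*}$. By Lemma 9(a),
$$|s_{j_*}|\le C|v_{n+1}|_S\le C|s_{j_*}-s_{j_*-1}|.$$
Hence, with $C$ independent of $n$ and $\kappa$,
$$|e_j|\le C\kappa n^{-3/4}\,|o_{j-1}-P_{i_j}o_{j-1}|.\tag{15}$$

### 4.5. Two solutions

Divide $[0,T)$ into consecutive stages of lengths $\tau_n$ proportional to $n^{-3/2}$. Stage $n$ consists of $N_n$ coin tosses, each followed by a slot for an excursion, and one final slot. The toss with index $j_*$ receives time $\tau_n/2$. Each of the other $2N_n$ pieces receives time $\tau_n/(4N_n)$.

Choose $\kappa$ so that the factor $C\kappa n^{-3/4}$ in (15) is at most $c_0\sqrt{\tau_n/2}$. Then fix a small $\sigma>0$.

We construct a pair $(Y,Y')$. At the start of stage $n$ it is either *alive* and equal to $(a+\sigma u_n/q_n,\,a)$, or *dead* and equal to $(a,a)$. It starts alive. Once dead, it stays constant, with all coefficients zero.

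Suppose the pair is alive at the start of stage $n$. Multiply all the $o_j$ and $e_j$ by $\sigma/q_n$, keeping their names. For $j=N_n,\dots,1$, move the pair from $(a+o_j,a)$ to $(a+o_{j-1},a)$ as follows.

1. Keep $Y'=a$ and put $Y=a+V$. Here $V$ is the process of Lemma 8, driven by the Brownian increments of the current slot, with
$$x=P_{i_j}o_{j-1},\qquad b=o_{j-1}-x,\qquad e=e_j.$$
This is allowed by (15). The process ends at $x+b=o_{j-1}$ or at $x-b=Q_{i_j}o_{j-1}$.
2. In the first case, wait. In the second case, run the excursion of Lemma 7 with $i=i_j$ and $u=o_{j-1}$.

After these moves, $Y-Y'=\sigma u_{n+1}/q_n$. Choose an event $\Omega_n$ of probability $q_{n+1}/q_n$, determined by the Brownian increment of the final slot. During that slot put
$$Y'_t=a,\qquad Y_t=a+\frac{\sigma u_{n+1}}{q_{n+1}}\,P(\Omega_n\mid\mathcal F_t).$$
The pair remains alive on $\Omega_n$ and dies otherwise.

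Outside excursions, $|Y-a|\le C\sigma$ by (14). For small $\sigma$ this is at most $\rho$. So Lemma 7 applies, and both processes stay in $D$. By construction,
$$dY'=-(F+\psi')\,dt,\qquad dY=-(F+G+\psi)\,dt+Z\,dW,$$
with $\psi\in\mathcal C(Y)$, $\psi'\in\mathcal C(Y')$ and $|G|\le\lambda|Z|$. At most one face pushes at any time.

The pair is alive at the start of stage $n$ with probability $q_n/q_1\to0$. Hence, almost surely, $Y=Y'=a$ near $T$. Lemmas 7 and 8 give
$$E\int_0^T\big(|Z|^2+|F|^2+|\psi|^2+|\psi'|^2\big)dt\le C\sum_nq_nN_n\Big(1+\frac{N_n}{\tau_n}\Big)<\infty.$$

Finally, define
$$f(t,z)=F_t+G_t\,\frac{Z_t\cdot z}{|Z_t|^2}\,1_{\{Z_t\ne0\}}.$$
This driver is affine and $\lambda$-Lipschitz in $z$. It satisfies $f(t,0)=F_t$ and $f(t,Z_t)=F_t+G_t$. So $(Y,Z)$ and $(Y',0)$ both solve (1) with $\xi=a$, while $Y_0-Y_0'=\sigma u_1/q_1\ne0$. This completes the proof of Theorem 1. ∎

## 5. Applications

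System (2) is equation (1) with $\ell_{ij}(y)=y_i-y_j+c_{ij}$ and $r_{ij}=\mathbf e_i$, the $i$-th coordinate vector. To pass from (2) to (1), split $dA^i$ according to the least index attaining the maximum.

By (3), the active constraints at the point $(c_{ik})_k$ are exactly the pairs $(i,\cdot)$. At $(-c_{kj})_k$ they are exactly the pairs $(\cdot,j)$. Taking midpoints of such points shows that $D$ has interior points and that no constraint is redundant.

**Proof of Theorem 2(a).** The two faces are parallel and disjoint. Every orbit of the $Q_{ij}$ is constant after one step, so (FL) holds. Every active set has at most one element, so (Tr) holds. Apply Theorem 1. ∎

For $d\ge3$, alternating $Q_{12}$ and $Q_{13}$ makes the first coordinate oscillate forever between the second and the third. Thus (FL) fails, and Theorem 1 already gives non-uniqueness. The next construction gives the stronger Markovian statement.

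**Proof of Theorem 2(b).** Fix a smooth $\chi:\mathbb R\to[0,1]$ supported in $(1,2)$, with $\int\chi\ge\frac12$. Fix $n_0\ge1$ with $2\cdot4^{-n_0}\le T$. For a small $\varepsilon>0$ put $\alpha_n=\varepsilon2^{-n^2}$ and $\nu_n=16^{n+1}$. Define
$$v(t,x)=\sum_{n\ge n_0}\alpha_n\,\chi\big(4^n(T-t)\big)\,(1+\sin\nu_nx),\qquad w(t,x)=E\int_t^T|v_x(s,x+W_{s-t})|\,ds.$$

The function $v$ is nonnegative and smooth, has bounded derivatives of all orders, and vanishes at $T$. In particular, $|v_x|$ is bounded and Lipschitz. So $w$ is a bounded classical solution of
$$\mathcal Lw=-|v_x|,\qquad w(T,\cdot)=0,\qquad \mathcal L=\partial_t+\tfrac12\partial_{xx}.$$

We claim that $v\le w$. It suffices to consider $T-t\in(4^{-n},2\cdot4^{-n})$, where $v\le2\alpha_n$. On the support of the $(n+1)$-st summand we have $s-t\ge4^{-n}/2$. For such $s$,
$$E|\cos\nu_{n+1}(x+W_{s-t})|\ge E\cos^2\nu_{n+1}(x+W_{s-t})\ge\tfrac12\big(1-e^{-2\nu_{n+1}^2(s-t)}\big)\ge\tfrac14.$$
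Hence $w(t,x)\ge\frac18\alpha_{n+1}\nu_{n+1}4^{-n-1}=4\alpha_n$, which proves the claim.

Take $\xi=(c_{1k})_k$ and
$$f_1=-\|\mathcal Lv\|_\infty,\qquad f_2=-\mathcal Lv-|v_x|+\min(|z_1|,1),\qquad f_j=0\quad(j\ge3).$$
This driver is bounded and Lipschitz in $(t,x,z)$. Set
$$u=\xi+v\,(\mathbf e_1+\mathbf e_2),\qquad u'=\xi+(v-w)\,\mathbf e_2.$$
Choose $\varepsilon$ so small that $|v_x|\le1$ and all constraints $(i,j)$ with $i\ne1$ remain strict for both functions.

For $i\ge2$, both functions satisfy $-\mathcal Lu_i-f_i=0$. For $i=2$ this follows from $\partial_xu_1=v_x$, $\partial_xu_1'=0$ and $\mathcal Lw=-|v_x|$.

For $i=1$, both satisfy $-\mathcal Lu_1-f_1\ge0$. Moreover, for $j\ge3$,
$$\ell_{12}(u)=0,\qquad \ell_{1j}(u)=v\ge0,\qquad \ell_{12}(u')=w-v\ge0,\qquad \ell_{1j}(u')=0.$$
So in both cases the first component equals its obstacle. Hence $u$ and $u'$ solve (5).

By Itô's formula, $u(t,W_t)$ and $u'(t,W_t)$ give solutions of (2). They differ because $u_2(0,0)-u_2'(0,0)=w(0,0)>0$. ∎

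**Proof of Corollary 3.** By the spectral radius assumption, there are weights $\alpha_i>0$ and $\theta<1$ with $\sum_j\alpha_j|\Theta_{ji}|\le\theta\alpha_i$. Applying $Q_i$ decreases $\sum_j\alpha_j|v_j|$ by at least $(1-\theta)\alpha_i|v_i|$. This proves (FL).

The cyclic iteration in the proof of Lemma 4 uses only (FL) to show that $E_J+R_J=\mathbb R^d$. Here $\dim E_J=d-|J|$ and $\dim R_J\le|J|$. So the sum is direct, and (Tr) holds.

For $d=2$ we have $Q_2Q_1\mathbf e_1=\Theta_{12}\Theta_{21}\mathbf e_1$. Hence (FL) fails if $|\Theta_{12}\Theta_{21}|\ge1$. ∎

**Remark (the criterion is global).** Take a triangle with side vectors $s_1+s_2+s_3=0$. On side $i$, reflect parallel to $s_{i+1}$, with indices modulo $3$. Then $Q_iQ_{i+1}=0$, so the equation is well posed in the wedge formed by any two sides. However, $Q_is_{i-1}=-s_i$, so (FL) fails for the three sides together. Uniqueness therefore fails in the triangle although it holds in each of its three wedges.
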